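\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\def\G{{\mathcal G}}
\def\Hil{{\mathcal H}}
\def\B{\mathsf{B}}
\def\BG{{\mathfrak B}_{\G}}
\def\luc{{\mathsf{LUC}}}
\def\lu{{\luc(\G)^*}}
\def\Gl{{\G^{\luc}}}
\def\zt{\Lambda(\lu)}
\def\rp{\mathsf{RP}(\G)}
\def\BLip{\mathsf{BLip_b}}
\def\UMeas{\mathsf{M_u}(\G)}
\def\Cont{\mathsf{Cont}}
\def\Pf{{\mathcal P}_f}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cf}{cf}

\title{\bf One point determines the topological centre of $\lu$
for abelian and for unitarily representable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferri, Neufang and Pachl showed that membership in the topological centre
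of $\lu$ can be tested along a single convergent net in the uniform
compactification of $\G$, provided that the covering numbers of the
topological group $\G$ attain their supremum. They asked whether this
hypothesis can be dropped for non-precompact groups.
We show that it can for all abelian groups and for all subgroups of unitary
groups, in particular for all non-archimedean groups, with no restriction
on size or character. We also sharpen the conclusion: along our net the
jump of left multiplication by $\mu$ has norm exactly twice the distance
from $\mu$ to the topological centre. For a wider class of groups we
identify the centre and show that continuum many points determine it.
The question remains open for arbitrary groups.
\end{abstract}

\section{Introduction}

For a topological group $\G$, convolution makes $\lu$ a Banach algebra in
which right multiplications are $w^*$-continuous, while left
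multiplications need not be. The elements whose left multiplication is
continuous form the topological centre $\zt$. For locally compact $\G$, Lau
\cite{lau} identified the centre with the measure algebra, and Neufang
\cite{unified} gave a proof based on factorization of families of
functions. Ferri and Neufang \cite{ferrineufang} and Pachl \cite{ambitable}
carried that method over to many other groups, for which the centre turns
out to be the space $\UMeas$ of uniform measures.

Dales, Lau and Strauss \cite{dales} and Budak, I\c s\i k and Pym
\cite{budak} discovered that in the locally compact case continuity at very
few points already forces an element into the centre. Ferri, Neufang and
Pachl \cite[Theorem 3.2]{fnp} proved that one convergent net suffices for
every group with a cardinality property ($\dagger$), recalled in
Section~\ref{sec:ladders}. They closed their paper by asking whether
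($\dagger$) is needed when $\G$ is not precompact. The property fails for
quite simple groups, such as a product of discrete groups of cardinalities
$\aleph_0,\aleph_1,\aleph_2,\dots$. Pachl \cite{another} has recently shown
that one particular metrizable abelian group without ($\dagger$) is
ambitable, which identifies its centre.

Our main result, Theorem~\ref{th:main}, removes ($\dagger$) for all abelian
groups, for all unitarily representable groups, and for some further
classes. For each of these groups we find a net $\nu_\gamma\to\nu$ in the
remainder of the uniform compactification such that
\[
\Bigl\|\,w^*\text{-}\lim_\gamma\mu\star\nu_\gamma-\mu\star\nu\Bigr\|
=2\dist(\mu,\UMeas)\qquad(\mu\in\lu).
\]
The same formula is obtained for the groups with ($\dagger$), so the result
contains the theorem of \cite{fnp}. We do not settle the question for all
topological groups; the remaining cases are described at the end of the
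paper.

Let us fix the notation, which follows \cite{fnp}. Groups are Hausdorff,
with identity $e$. The set of continuous right-invariant pseudometrics on
$\G$ is $\rp$, and $\luc(\G)$ is the space of bounded complex functions that
are uniformly continuous for the uniformity defined by $\rp$. For
$\mu,\nu\in\lu$ and $f\in\luc(\G)$ put
\[
(\nu\bullet f)(x):=\langle\nu,f(x\,\cdot)\rangle,\qquad
\langle\mu\star\nu,f\rangle:=\langle\mu,\nu\bullet f\rangle .
\]
The uniform compactification $\Gl$ is the $w^*$-closure of $\G$ in $\lu$.
We identify $\luc(\G)$ with $C(\Gl)$, and $\lu$ with the Radon measures on
$\Gl$. If a net $(y_t)$ in $\G$ converges to $\nu\in\Gl$, then
$(\nu\bullet f)(x)=\lim_tf(xy_t)$.

\begin{definition}
{\rm For a subsemigroup $S$ of $\lu$ and $D\subseteq S$, let $\Cont(S,D)$
consist of those $\mu\in S$ for which the map $\nu\mapsto\mu\star\nu$ on $S$
is $w^*$-continuous at each point of $D$. The \emph{topological centre} of
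$S$ is $\Lambda(S):=\Cont(S,S)$, and $D$ is a \emph{DTC-set} for $S$ if
$\Cont(S,D)=\Lambda(S)$.}
\end{definition}

For $\Delta\in\rp$ let $\B(\Delta):=\{x:\Delta(x,e)<1\}$. Let
$\BLip(\Delta)$ be the set of complex functions $f$ with $\|f\|\le1$ and
$|f(x)-f(y)|\le\Delta(x,y)$, and $\BLip^+(\Delta)$ the set of its
non-negative members. A functional $\mu\in\lu$ belongs to $\UMeas$ when it
is continuous on each $\BLip^+(\Delta)$ for pointwise convergence on $\G$.
The inclusion $\UMeas\subseteq\zt$ holds for every $\G$
\cite[Prop.~4.2]{ferrineufang}. We write $\Pf(X)$ for the set of finite
subsets of $X$, directed by inclusion.

As in \cite{fnp,unified}, the proof rests on a factorization theorem.
Without ($\dagger$) no single scale leaves room for all the translates that
the factorization needs, so we spread them over a tower of scales.
Section~\ref{sec:ladders} constructs one level of the tower, and
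Section~\ref{sec:factorization} puts the levels together. Translates are
also chosen level by level in \cite{another}, with the help of the
coordinate projections of the group considered there. Filtrations by
subgroups are a standard device in the combinatorics of discrete groups;
see for example \cite{protasov}.

\section{Ladders of subgroups}\label{sec:ladders}

We first introduce the cardinal functions in which our hypotheses are
expressed.

\begin{definition}
{\rm For $\Delta\in\rp$, let $\eta^\sharp(\Delta)$ be the least cardinality
of a set $A$ with $\G=\B(\Delta)A$. Let $c(\Delta)$ be the least infinite
cardinal $\kappa$ such that $\G$ is covered by $\kappa$ sets of
$\Delta$-diameter at most $1$. Put
\[
d(\Delta):=\sup_{n\ge1}c(n\Delta),\qquad
\BG:=\sup_{\Delta\in\rp}c(\Delta).
\]}
\end{definition}

We often write $\lambda$ for $\BG$. The cardinal $d(\Delta)$ is the larger
of $\aleph_0$ and the density of $(\G,\Delta)$. We have
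\[
\eta^\sharp(\Delta/2)\le c(\Delta)\le\max(\aleph_0,\eta^\sharp(2\Delta)),
\qquad c(\Delta\vee\Delta')=\max(c(\Delta),c(\Delta')).
\]
For $x\in\G$ the pseudometric $(y,y')\mapsto\Delta(xy,xy')$ belongs to $\rp$
and has the same value of $c$ as $\Delta$. The hypothesis used in \cite{fnp}
is:
\begin{itemize}
\item[($\dagger$)] $\eta^\sharp(\Delta)=\BG$ for some $\Delta\in\rp$.
\end{itemize}
If $\G$ is not precompact and ($\dagger$) fails, then $c(\Delta)<\lambda$
for every $\Delta$, and so $\lambda$ is an uncountable limit cardinal.

Given $\Delta\in\rp$, a subgroup $H$ and $n\ge1$, define
\[
\ell_{H,n}(x):=\inf\Bigl\{\sum_{i=1}^n\Delta(b_i,e):
x=b_1h_1\cdots b_nh_n,\ b_i\in\G,\ h_i\in H\Bigr\}.
\]
This function decreases as $H$ grows. For $x,y\in\G$ and $h\in H$ it
satisfies
\begin{gather}
|\ell_{H,n}(x)-\ell_{H,n}(y)|\le\Delta(x,y),\qquad
\ell_{H,n}(xh)=\ell_{H,n}(x),\label{eq:l1}\\
\ell_{H,n+1}(x^{-1})\le\ell_{H,n}(x),\qquad
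\ell_{H,n+m}(xy)\le\ell_{H,n}(x)+\ell_{H,m}(y).\label{eq:l2}
\end{gather}
In place of ($\dagger$) we shall use the following property.
\begin{itemize}
\item[($\ddagger$)] For every infinite cardinal $\kappa<\BG$ there is
$\Delta\in\rp$ satisfying at least one of these conditions:
\begin{itemize}
\item[(a)] $\sup_x\ell_{H,n}(x)\ge2$ for all $n$ and all subgroups $H$ with
$|H|\le\kappa$;
\item[(b)] $\kappa<\eta^\sharp(\Delta)=d(\Delta)$.
\end{itemize}
\end{itemize}

If a neighbourhood $U$ of $e$ satisfies $(UH)^n\ne\G$ for all $n$ and all
subgroups with $|H|\le\kappa$, then (a) holds for any $\Delta$ with
$\B(\Delta/2)\subseteq U$. Condition (a) can also be met in every SIN group,
and in particular in every abelian group. Indeed, such a group has a
two-sided invariant $\Delta$ with $\eta^\sharp(\Delta/2)>\kappa$, and then
$\ell_{H,n}(x)=\Delta(x,H)$.

Call $\G$ \emph{unitarily representable} if it is topologically isomorphic
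to a group of unitary operators on a Hilbert space $\Hil$, with the strong
operator topology. We now show that these groups satisfy (b). We write the
action on the right, $vg:=g^{-1}(v)$, so that $\Delta_v(x,y):=\|vx-vy\|$
belongs to $\rp$. For an infinite cardinal $\kappa$, let $\Hil_\kappa$ be
the set of vectors whose orbit lies in a closed subspace of Hilbert
dimension at most $\kappa$.

\begin{lemma}\label{lem:hilbert}
$\Hil_\kappa$ is a closed subspace, and for every $v\in\Hil$
\[
\dist(v,\Hil_\kappa)=\beta(v):=\inf_M\,\sup_{g\in\G}\dist(vg,M),
\]
where $M$ runs over the closed subspaces of dimension at most $\kappa$.
\end{lemma}

\begin{proof}
The infimum is attained, at the closed span of a minimizing sequence. Hence
$\beta$ is a $\G$-invariant seminorm, dominated by the norm, with kernel
$\Hil_\kappa$. This gives the first assertion and
$\beta(v)\le\dist(v,\Hil_\kappa)$. For the reverse inequality it is enough
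to find, for each $v$ and $\delta>0$, a vector $v'$ with
\begin{equation}\label{eq:improve}
\|v-v'\|\le\beta(v)+\delta,\qquad\beta(v')\le\delta .
\end{equation}
Iterating this with $\delta/2,\delta/4,\dots$ produces a Cauchy sequence
whose limit lies in $\Hil_\kappa$, within $\beta(v)+2\delta$ of $v$.

Let $M$ attain $\beta(v)$ and put $a:=(\|v\|^2-\beta(v)^2)^{1/2}$. Writing
$P$ for orthogonal projections, we have $\|P_M(vg)\|\ge a$ for all $g$. Fix
$\eps>0$ and a dense subset $X$ of $\{u\in M:\|u\|<a+\eps\}$ with
$|X|\le\kappa$. If $M'\supseteq M$ has dimension at most $\kappa$, then by
the definition of $\beta(v)$ some $g$ satisfies
$\|P_{M'}(vg)\|^2<a^2+\eps^2$. It follows that
$\|P_{M'}(vg)-P_M(vg)\|<\eps$, so there is $u\in X$ with
\begin{equation}\label{eq:limitvector}
\inf_{g\in\G}\|P_{M'}(vg-u)\|<2\eps .
\end{equation}
A single $u\in X$ satisfies \eqref{eq:limitvector} for all such $M'$.
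Otherwise, choose for each $u$ a subspace for which it fails; then every $u$
fails for the closed span of these subspaces.

Given $h\in\G$, let $M'$ be the closure of $M+Mh^{-1}$ and choose $g$ as in
\eqref{eq:limitvector}. Then
\[
\|P_M(uh)\|=\|P_{Mh^{-1}}u\|\ge\|P_{Mh^{-1}}(vg)\|-2\eps
=\|P_M(vgh)\|-2\eps\ge a-2\eps .
\]
Therefore $\dist(uh,M)^2=\|u\|^2-\|P_M(uh)\|^2\le6\eps(a+\eps)$ for all $h$,
so $\beta(u)^2\le6\eps(a+\eps)$. For any one of these $g$ we also have
$\|vg-u\|\le\beta(v)+2\eps$. Thus $v':=ug^{-1}$ satisfies
\eqref{eq:improve} when $\eps$ is small.
\end{proof}

\begin{lemma}\label{lem:unitary}
Let $\G$ be a non-precompact unitarily representable group without property
{\rm($\dagger$)}. Then $\G$ has property {\rm($\ddagger$)}. Moreover, for
all $\Delta\in\rp$ and $\eps>0$ there is $\Delta'\in\rp$ with
$d(\Delta')<\lambda$ and
\begin{equation}\label{eq:dominate}
\Delta'(x,y)\le1\ \Longrightarrow\ \Delta(x,y)\le\eps\qquad(x,y\in\G).
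\end{equation}
\end{lemma}

\begin{proof}
For $v\in\Hil$, $\delta>0$ and $\kappa=c(\Delta_v/\delta)<\lambda$,
Lemma~\ref{lem:hilbert} gives $\dist(v,\Hil_\kappa)\le\delta$. So
$\bigcup_{\kappa<\lambda}\Hil_\kappa$ is dense in $\Hil$, and
\eqref{eq:dominate} holds for a multiple $\Delta'$ of the maximum of
finitely many $\Delta_v$ with $v$ in this union. Since
$d(\Delta_v)\le\kappa$ for $v\in\Hil_\kappa$, we have $d(\Delta')<\lambda$.

Now let $\kappa<\lambda$ be infinite. Then $\Hil_\kappa\neq\Hil$, for
otherwise the same argument would give $c(\Delta)\le\kappa$ for every
$\Delta$. Let $\theta>\kappa$ be the least cardinal with
$\Hil_\theta\ne\Hil_\kappa$, and take $v\in\Hil_\theta$ of norm $2$
orthogonal to $\Hil_\kappa$. Then
$\eta^\sharp(\Delta_v)\le d(\Delta_v)\le\theta$. If
$\eta^\sharp(\Delta_v)\le\theta'$ with $\kappa\le\theta'<\theta$, then
Lemma~\ref{lem:hilbert} would give $2=\dist(v,\Hil_{\theta'})\le1$. Hence
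$\Delta_v$ satisfies (b).
\end{proof}

A set $Q\subseteq\G$ will be called \emph{$\kappa$-thick} if for each
$Z\subseteq\G$ with $|Z|\le\kappa$ there is $y\in\G$ with $Zy\subseteq Q$.

\begin{definition}
{\rm Let $\kappa<\lambda$ be infinite and let $E$ be a subgroup with
$|E|\le\kappa$. A \emph{$(\kappa,E)$-ladder} consists of a cardinal $\theta$
with $\kappa<\theta<\lambda$, an increasing chain
$(H_\alpha)_{\alpha<\theta}$ of subgroups with $E\subseteq H_\alpha$ and
$|H_\alpha|<\theta$, a pseudometric $\Delta\in\rp$, and subsets $Q$ and
$A_\alpha$ ($\alpha<\theta$) of $\G$ such that:
\begin{itemize}
\item[(L1)] $A_\alpha H_\alpha=A_\alpha$, and
$\Delta(A_\alpha,A_\beta)\ge7$ for $\alpha\neq\beta$;
\item[(L2)] $Q$ is $\kappa$-thick;
\item[(L3)] if $F\subseteq Q$ is finite, then for every sufficiently large
$\alpha<\theta$ there is $g\in H_{\alpha+1}$ with $Fg\subseteq A_\alpha$.
\end{itemize}
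The ladder is \emph{symmetric} if $Q$ and all the $A_\alpha$ are closed
under inversion.}
\end{definition}

\begin{lemma}\label{lem:ladder}
Let $\G$ be a non-precompact group with {\rm($\ddagger$)} and without
{\rm($\dagger$)}. Then a $(\kappa,E)$-ladder exists for all $\kappa$ and $E$
as above. If $\G$ is abelian, the ladder can be taken symmetric.
\end{lemma}

\begin{proof}
Take $\Delta$ as in ($\ddagger$). It suffices to obtain (L1) with any
positive constant in place of $7$, since $\Delta$ can be rescaled
afterwards. In both cases below $H_0=E$, unions are taken at limit ordinals,
and $|H_\alpha|\le\max(\kappa,|\alpha|)<\theta$.

\emph{Case} (a). Let $\theta$ be the least cardinality of a subgroup $H$
such that
\[
Q:=\{x:\ell_{H,n}(x)<r\}
\]
is $\kappa$-thick for some $n\ge1$ and some $r<1$. Some subgroup of
cardinality at most $c(4\Delta)$ has $\ell_{H,1}<1/2$ everywhere, so
$\theta$ exists and $\theta<\lambda$. Fix $H$, $n$ and $r$ attaining the
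minimum, and fix $s$ with $r<s<1$. For each $x\in\G$ there is $y$ with
$xy,y\in Q$, whence $\ell_{H,2n+1}(x)<2r$ by \eqref{eq:l2}. Thus (a) implies
$\theta>\kappa$.

We claim that for every $k\ge1$ and every subgroup $L$ with $|L|<\theta$
there is a set $Y(L,k)$ of cardinality at most $\kappa$ with the following
property: for each $F\subseteq\G$ with $|F|\le k$, some $g\in Y(L,k)$
satisfies $\ell_{L,n}\ge s$ on $Fg$.

By the minimality of $\theta$, the set $\{\ell_{L,n+1}<s\}$ is not
$\kappa$-thick. Let $Z$ be a set witnessing this. For each $x\in\G$ there is
$z\in Z$ with $\ell_{L,n+1}(zx^{-1})\ge s$, and then
$\ell_{L,n}(xz^{-1})\ge s$ by \eqref{eq:l2}. So $Y(L,1):=Z^{-1}$ will do.

For the inductive step let $L'$ be generated by $L$ and $Y(L,k)$, so that
$|L'|<\theta$, and put $Y(L,k+1):=Y(L',1)\,Y(L,k)$. Given $F\cup\{x\}$ with
$|F|\le k$, choose $g'\in Y(L',1)$ with $\ell_{L',n}(xg')\ge s$, and then
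$g\in Y(L,k)$ with $\ell_{L,n}\ge s$ on $Fg'g$. As $g\in L'$, we also have
\[
\ell_{L,n}(xg'g)\ge\ell_{L',n}(xg'g)=\ell_{L',n}(xg')\ge s .
\]
This proves the claim.

Write $H=\{a_\alpha:\alpha<\theta\}$. Let $H_{\alpha+1}$ be generated by
$H_\alpha$, $a_\alpha$ and all the sets $Y(H_\alpha,k)$, and put
\[
A_\alpha:=\{x:\ell_{H_{\alpha+1},n}(x)<r,\ \ell_{H_\alpha,n}(x)\ge s\}.
\]
For $\alpha<\beta$ the function $\ell_{H_\beta,n}$ is less than $r$ on
$A_\alpha$ and at least $s$ on $A_\beta$. So \eqref{eq:l1} gives (L1) with
constant $s-r$. If $F\subseteq Q$ is finite, then $\ell_{H_\alpha,n}<r$ on
$F$ for all large $\alpha$, and the claim gives (L3). For abelian $\G$ we
can always use this case. Then $\ell_{L,n}=\Delta(\cdot,L)$ is invariant
under inversion, so the ladder is symmetric.

\emph{Case} (b). Put $\theta:=\eta^\sharp(\Delta)=d(\Delta)$ and $Q:=\G$.
We use the following version of Neumann's lemma
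\cite[Lemma 3.2]{ambitable}: if $\G=\bigcup_{i=1}^mC_iP$, then
$\G=C_i^{-1}C_iP'$ for some $i$ and some $P'$ with
$|P'|\le\max(\aleph_0,|P|)$. It implies that for $K$ finite and $|P|<\theta$
there is $g$ with $\Delta(Kg,P)\ge1/2$. Otherwise
$\G=\bigcup_{k\in K}k^{-1}\B(2\Delta)P$, and so $\G=\B(\Delta)P'$ with
$|P'|<\theta$, which is impossible.

Let $\{a_\alpha:\alpha<\theta\}$ be $\Delta$-dense. Let $H_{\alpha+1}$ be
generated by $H_\alpha$, by $a_\alpha$, and by one element $g$ with
$\Delta(Kg,H_\alpha)\ge1/2$ for each finite $K\subseteq H_\alpha$. The sets
\[
A_\alpha:=\{x:\Delta(x,H_{\alpha+1})<1/8,\ \Delta(x,H_\alpha)\ge3/8\}
\]
satisfy (L1) with constant $1/4$. For finite $F$ and large $\alpha$ there is
a finite $K\subseteq H_\alpha$ at distance less than $1/8$ from each point
of $F$, and this gives (L3).
\end{proof}

\section{The factorization theorem}\label{sec:factorization}

Put $\Psi:=\Pf(\lambda)$. Call an infinite cardinal \emph{admissible} if it
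is at most $c(\Delta)$ for some $\Delta\in\rp$.

\begin{definition}
{\rm A family $(\nu_\psi)_{\psi\in\Psi}$ in $\Gl$ \emph{factorizes}
$\Delta\in\rp$ if for every admissible $\kappa$, every family
$(h_K)_{K\in\Pf(\kappa)}$ in $\BLip(\Delta)$ and every $\eps>0$ there is
$h\in\luc(\G)$ with $\|h\|\le1$ and
\[
\|\nu_\psi\bullet h-h_{\psi\cap\kappa}\|\le\eps\qquad\text{for all }\psi\in\Psi .
\]}
\end{definition}

The difficulty is to find one family that serves all pseudometrics and all
admissible cardinals at once.

\begin{theorem}\label{th:factorization}
Let $\G$ be a non-precompact topological group.
\begin{itemize}
\item[{\rm(i)}] There is a family that factorizes every $\Delta\in\rp$ in
each of the following cases:
\begin{itemize}
\item[{\rm(A)}] $\G$ is abelian;
\item[{\rm(B)}] $\G$ is unitarily representable;
\item[{\rm(C)}] $\G$ has {\rm($\ddagger$)}, and $\G$ is metrizable or
$\cf\BG>\aleph_0$;
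\item[{\rm(D)}] $\G$ has {\rm($\dagger$)}.
\end{itemize}
\item[{\rm(ii)}] If $\G$ has {\rm($\ddagger$)}, there is a set of at most
$2^{\aleph_0}$ families such that every $\Delta\in\rp$ is factorized by one
of them.
\end{itemize}
\end{theorem}

Until we come to the proof, $\G$ is a non-precompact group with ($\ddagger$)
and without ($\dagger$). We shall construct families with a property which
says, roughly, that $\psi\cap\kappa$ and the approximate position of $x$ can
both be read off from $x\star\nu_\psi$.

\begin{definition}\label{def:decode}
{\rm A family $(\nu_\psi)_{\psi\in\Psi}$ \emph{decodes} $\Delta\in\rp$ if
for every infinite $\kappa<\lambda$ there are $\Theta\in\rp$, an index set
$J$, and $W_j\subseteq\G$, $K_j\in\Pf(\kappa)$, $p_j\in\G$ ($j\in J$) with
the following two properties. First, $\Theta(W_j,W_{j'})\ge1$ for $j\ne j'$.
Second, each $\nu_\psi$ is the limit of a net $(y_t)$ in $\G$ such that, for
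every $x\in\G$ and all sufficiently large $t$, some $j\in J$ satisfies
\[
xy_t\in W_j,\qquad K_j=\psi\cap\kappa,\qquad\Delta(xy_t,xp_j)\le1 .
\]}
\end{definition}

We now build the tower. Let $\tau:=\cf\lambda$, and fix a sequence
$(\sigma_n)_{n<\omega}$ of cardinals below $\lambda$. By recursion on
$\xi<\tau$ we choose increasing subgroups $E_\xi$ with $|E_\xi|<\lambda$,
infinite cardinals $\kappa_\xi<\lambda$ with supremum $\lambda$, and
$(\kappa_\xi,E_\xi)$-ladders
\[
\bigl(\theta_\xi,\ (H_{\xi,\alpha})_\alpha,\ \Delta_\xi,\ Q_\xi,\
(A_{\xi,\alpha})_\alpha\bigr),
\]
which are symmetric if $\G$ is abelian. Start with $E_0=\{e\}$ and take
unions at limit ordinals. Choose $\kappa_\xi\ge|E_\xi|$ so that
$\kappa_\xi\ge\kappa_\zeta^+$ for $\zeta<\xi$ and
\begin{equation}\label{eq:growth}
\begin{aligned}
&\kappa_\xi\ge d(\Delta_\zeta)\ \text{ for }\zeta<\xi,
&&\text{if }\tau>\omega;\\
&\kappa_\xi\ge\sigma_\xi\ \text{ and }\
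\kappa_\xi\ge c(2^{\xi+1}\Delta_\zeta)\ \text{ for }\zeta<\xi,
&&\text{if }\tau=\omega .
\end{aligned}
\end{equation}
This is possible because $\xi<\cf\lambda$, and because $d(\Delta)<\lambda$
for every $\Delta$ when $\tau>\omega$. The ladder is then given by
Lemma~\ref{lem:ladder}.

Choose a set $D_\xi$ with $|D_\xi|<\lambda$ that contains a point within
$\Delta_\xi$-distance $1$ of each point of $\G$. For each finite
$C\subseteq D_\xi$ use (L2) recursively to choose
$(z_\alpha)_{\alpha<\kappa_\xi^+}$, depending on $\xi$ and $C$, with
\begin{equation}\label{eq:first}
Cz_\alpha z_\beta^{-1}\subseteq Q_\xi\qquad(\alpha<\beta<\kappa_\xi^+).
\end{equation}
Let $E_{\xi+1}$ be generated by $D_\xi$, by all these $z_\alpha$, and by all
the $H_{\xi,\alpha}$. Its cardinality is less than $\lambda$, and the
recursion is complete.

For finite $L\subseteq Q_\xi$ fix elements
$g_\xi(L,\gamma)\in H_{\xi,\gamma+1}$ ($\gamma<\theta_\xi$) such that
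$Lg_\xi(L,\gamma)\subseteq A_{\xi,\gamma}$ for all large $\gamma$. To
\emph{label} level $\xi$ by a non-empty set $I$ with $|I|\le\kappa_\xi$ is
to fix a map $\theta_\xi\to I$ whose fibres all have cardinality
$\theta_\xi$. We write $T_\xi(i)$ for the union of the $A_{\xi,\gamma}$ over
the $\gamma$ with label $i$. These sets are at mutual $\Delta_\xi$-distance
at least $7$. For each $L$ and $i$ there is a set $\Gamma_\xi(L,i)$ of
ordinals with label $i$, of order type $\kappa_\xi^+$, such that for
$\gamma,\gamma'\in\Gamma_\xi(L,i)$
\begin{equation}\label{eq:second}
Lg_\xi(L,\gamma)\subseteq A_{\xi,\gamma},\qquad
Lg_\xi(L,\gamma)g_\xi(L,\gamma')^{-1}\subseteq A_{\xi,\gamma}
\ \text{ if }\gamma'<\gamma .
\end{equation}
The second inclusion follows from the first by (L1).

\begin{lemma}\label{lem:general}
There is a family that decodes every $\Delta$ with $d(\Delta)<\lambda$, and
every positive multiple of any $\Delta$ satisfying $c(2^n\Delta)\le\sigma_n$
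for all $n$.
\end{lemma}

\begin{proof}
Label level $\xi$ by $I_\xi:=\Pf(\kappa_\xi)\times E_\xi$. We first observe
that for finite $F\subseteq\G$, $i\in I_\xi$, and $\rho\in\rp$ with
$c(\rho)\le\kappa_\xi$, there is $y\in E_{\xi+1}$ with
\begin{equation}\label{eq:step}
\rho(y,e)\le2,\qquad\Delta_\xi(xy,T_\xi(i))\le1\quad(x\in F).
\end{equation}
Indeed, approximate $F$ within $\Delta_\xi$-distance $1$ by a finite
$C\subseteq D_\xi$. Among any $\kappa_\xi^+$ points two are within
$\rho$-distance $1$. So \eqref{eq:first} provides $z=z_\alpha z_\beta^{-1}$
with $\rho(z,e)\le1$ and $L:=Cz\subseteq Q_\xi$. In the same way
\eqref{eq:second} provides $u\in E_{\xi+1}$ with $\rho(u,e)\le1$ and
$Lu\subseteq T_\xi(i)$. Take $y:=zu$.

Call a pair $(\Delta,\zeta)\in\rp\times\tau$ \emph{summable} if for every
finite $\Xi\subseteq[\zeta,\tau)$ there are numbers $\eps_\xi>0$
($\xi\in\Xi$) with $\sum\eps_\xi\le1/2$ and
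$c(\Delta/\eps_\xi)\le\kappa_\xi$. By \eqref{eq:growth}, each pair
$(\Delta_\zeta,\zeta+1)$ is summable. If $\Delta$ is one of the
pseudometrics to be decoded, then $(\Delta,\zeta)$ is summable for all large
$\zeta$. For when $d(\Delta)\le\kappa_\zeta$ any small numbers will do, and
in the remaining case $\tau=\omega$ and we take $\eps_n$ to be a constant
multiple of $2^{-n}$.

Fix $\psi\in\Psi$. Let $t=(F,\mathcal T)$, where $F\subseteq\G$ is finite
and $\mathcal T$ is a finite set of summable pairs, both non-empty. These
$t$ are directed by inclusion. Let $\Xi$ be the set of ordinals that occur
in $\mathcal T$, and put
$\mathcal T':=\mathcal T\cup\{(\Delta_\zeta,\zeta+1):\zeta\in\Xi\}$. For
each $(\Delta,\zeta)\in\mathcal T'$ fix numbers $\eps_\xi(\Delta,\zeta)$ as
above for the set $\Xi\cap[\zeta,\tau)$.

We choose $y_\xi\in E_{\xi+1}$ for $\xi\in\Xi$ in increasing order. For any
$\zeta<\tau$, let $q_\zeta\in E_\zeta$ denote the product of the $y_\xi$
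with $\xi<\zeta$, taken in increasing order. Obtain $y_\xi$ from
\eqref{eq:step}, applied to the set $Fq_\xi$, the label
$(\psi\cap\kappa_\xi,q_\xi)$ and the pseudometric
\[
\rho(y,y'):=\max\Bigl\{\frac{\Delta(xq_\xi y,xq_\xi y')}{\eps_\xi(\Delta,\zeta)}:
x\in F,\ (\Delta,\zeta)\in\mathcal T',\ \zeta\le\xi\Bigr\},
\]
which has $c(\rho)\le\kappa_\xi$. Let $y_t$ be the product of all the
$y_\xi$, in increasing order. For $x\in F$ and
$(\Delta,\zeta)\in\mathcal T'$ we get
\[
\Delta(xy_t,xq_\zeta)\le\sum_{\xi\in\Xi,\ \xi\ge\zeta}
\Delta(xq_\xi y_\xi,xq_\xi)\le1 .
\]
Applied to $(\Delta_\zeta,\zeta+1)$ with $\zeta\in\Xi$, this shows that
$xy_t$ lies within $\Delta_\zeta$-distance $2$ of
$T_\zeta(\psi\cap\kappa_\zeta,q_\zeta)$. Let $\nu_\psi$ be the limit of a
convergent subnet of $(y_t)$.

Given $\Delta$ to be decoded and $\kappa<\lambda$, take $\zeta$ such that
$(\Delta,\zeta)$ is summable and $\kappa_\zeta\ge\kappa$. Put
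$\Theta:=\Delta_\zeta$ and $J:=I_\zeta$. For $j=(K,q)\in J$ put
\[
W_j:=\{w:\Delta_\zeta(w,T_\zeta(j))\le2\},\qquad K_j:=K\cap\kappa,
\qquad p_j:=q .
\]
The requirements of Definition~\ref{def:decode} hold as soon as $x\in F$ and
$(\Delta,\zeta)\in\mathcal T$.
\end{proof}

The errors made at different levels were simply added in this proof. When
$\tau=\omega$, one tower need not make them summable for all pseudometrics.
In abelian groups an iterated pigeonhole argument, of the kind familiar from
product Ramsey theorems, prevents them from accumulating. The next two
lemmas use additive notation.

\begin{lemma}\label{lem:ramsey}
Let $\G$ be abelian and $N<\omega$. For $n\le N$ let
$(x^n_\alpha)_{\alpha<\kappa_n^+}$ be a sequence in $\G$, and let
$\rho_n\in\rp$ satisfy $c(\rho_n)\le\kappa_n$. Then there are
$\alpha_n<\beta_n<\kappa_n^+$ such that
\[
\rho_n\Bigl(0,\ \sum_{m=n}^N\bigl(x^m_{\beta_m}-x^m_{\alpha_m}\bigr)\Bigr)\le1
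\qquad\text{for all }n\le N .
\]
\end{lemma}

\begin{proof}
Let $\chi_n:\G\to\kappa_n$ have fibres of $\rho_n$-diameter at most $1$. We
define maps $\pi_n$ on $\G$ with at most $\kappa_n^+$ values, starting from
a constant map $\pi_{-1}$. The map $\tilde\chi_n:=(\chi_n,\pi_{n-1})$ has at
most $\kappa_n$ values. So for each $u\in\G$ we can choose
$\alpha<\beta<\kappa_n^+$ with
$\tilde\chi_n(u+x^n_\alpha)=\tilde\chi_n(u+x^n_\beta)$. Let $\pi_n(u)$ be
the triple consisting of $\alpha$, $\beta$ and this common value.

Now go downwards from $u_{N+1}=v_{N+1}=0$. Suppose that
$\pi_n(u_{n+1})=\pi_n(v_{n+1})$, and let $\alpha_n,\beta_n$ be the first two
entries of this triple. Put $u_n:=u_{n+1}+x^n_{\beta_n}$ and
$v_n:=v_{n+1}+x^n_{\alpha_n}$. Then $\tilde\chi_n(u_n)=\tilde\chi_n(v_n)$.
This gives $\rho_n(u_n,v_n)\le1$, as required, and also
$\pi_{n-1}(u_n)=\pi_{n-1}(v_n)$, which allows us to continue.
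\end{proof}

\begin{lemma}\label{lem:abelian}
If $\G$ is abelian and $\tau=\omega$, there is a family that decodes every
$\Delta\in\rp$.
\end{lemma}

\begin{proof}
Label level $n$ by
\[
I_n:=\Pf(\kappa_n)\times\prod_{m<n}\bigl(\Pf(Q_m\cap E_n)\times E_n\bigr).
\]
Fix $\psi\in\Psi$. Let $t=(F,\mathcal R,N)$, where $F\subseteq\G$ and
$\mathcal R\subseteq\rp$ are finite and $N<\omega$; these $t$ are directed
coordinatewise. For $n\le N$ let $\rho_n$ be the maximum of those
$\Delta\in\mathcal R\cup\{0,\Delta_0,\dots,\Delta_N\}$ with
$c(\Delta)\le\kappa_n$. Then $c(\rho_n)\le\kappa_n$, and
$\rho_{n+1}\ge\Delta_n$ for $n<N$ by \eqref{eq:growth}.

Approximate $F$ within $\Delta_n$-distance $1$ by a finite
$C_n\subseteq D_n$. Lemma~\ref{lem:ramsey}, applied to the sequences in
\eqref{eq:first}, yields $b_n\in E_{n+1}$ with
\[
C_n+b_n\subseteq Q_n,\qquad
\rho_n\Bigl(0,\sum_{m=n}^Nb_m\Bigr)\le1\qquad(n\le N).
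\]
Put $L_n:=(C_n+b_n)\cup-(C_n+b_n)$, a finite subset of $Q_n\cap E_{n+1}$,
and put
\[
i_n:=\bigl(\psi\cap\kappa_n,(L_m,b_m)_{m<n}\bigr)\in I_n .
\]
Apply Lemma~\ref{lem:ramsey} a second time, to the sequences
$g_n(L_n,\gamma)$, $\gamma\in\Gamma_n(L_n,i_n)$. We obtain
$\gamma'_n<\gamma_n$ in $\Gamma_n(L_n,i_n)$ such that the elements
\[
y_n:=b_n+g_n(L_n,\gamma_n)-g_n(L_n,\gamma'_n)\in E_{n+1}
\]
satisfy
\begin{equation}\label{eq:tail}
\rho_n\Bigl(0,\sum_{m=n}^Ny_m\Bigr)\le2\qquad(n\le N).
\end{equation}
Put $y_t:=\sum_{m\le N}y_m$, and let $\nu_\psi$ be the limit of a convergent
subnet of $(y_t)$.

Let $x\in F$, $w:=x+y_t$ and $m\le N$. Take $k\in C_m$ with
$\Delta_m(x,k)\le1$. By \eqref{eq:tail}, $w$ lies within $\Delta_m$-distance
$3$ of
\[
(k+b_m)+g_m(L_m,\gamma_m)-g_m(L_m,\gamma'_m)+\sum_{l<m}y_l .
\]
Here $\pm(k+b_m)\in L_m$, and the last sum belongs to
$E_m\subseteq H_{m,0}$. Hence \eqref{eq:second}, (L1) and the symmetry of
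$A_{m,\gamma'_m}$ give
\begin{equation}\label{eq:read}
\Delta_m(w,A_{m,\gamma_m})\le3,\qquad
\Delta_m\bigl(w-g_m(L_m,\gamma_m),A_{m,\gamma'_m}\bigr)\le3 .
\end{equation}
In particular $\Delta_m(w,T_m(i_m))\le3$.

Now let $\Delta\in\rp$ and $\kappa<\lambda$. Choose $n$ with
$\kappa_n\ge\max(\kappa,c(2\Delta))$. Put $\Theta:=\max_{m\le n}\Delta_m$
and $J:=I_n\times\prod_{m<n}(\theta_m\times\theta_m)$. Consider an arbitrary
element
\[
j=\bigl(i,(\gamma_m,\gamma'_m)_{m<n}\bigr)\in J,\qquad
i=\bigl(K,(L_m,b_m)_{m<n}\bigr).
\]
Let $W_j$ consist of the points $w$ that satisfy $\Delta_n(w,T_n(i))\le3$
and satisfy \eqref{eq:read} for every $m<n$. Put $K_j:=K\cap\kappa$ and
\[
p_j:=\sum_{m<n}\bigl(b_m+g_m(L_m,\gamma_m)-g_m(L_m,\gamma'_m)\bigr).
\]
Suppose that $w\in W_j$, $w'\in W_{j'}$ and $\Theta(w,w')<1$. By (L1) at
level $n$, the indices $j$ and $j'$ have the same $i$, and hence the same
sets $L_m$. The first inequality in \eqref{eq:read} then shows that they
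have the same $\gamma_m$, and after that the second shows that they have the
same $\gamma'_m$. Thus $j=j'$.

Finally, suppose that $x\in F$, $2\Delta\in\mathcal R$ and $N\ge n$. Let $j$
consist of $i_n$ and the ordinals chosen in the construction of $y_t$. Then
$x+y_t\in W_j$ and $K_j=\psi\cap\kappa$, while \eqref{eq:tail} gives
$\Delta(x+y_t,x+p_j)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:factorization}]
Suppose first that ($\dagger$) holds. By \cite[Theorem 2.2]{fnp}, applied as
in the proof of \cite[Theorem 3.2]{fnp}, there is a family
$(\nu_\psi)_{\psi\in\Psi}$ in $\Gl$ with this property: for any
$\Delta\in\rp$ and any $h_\psi\in\BLip^+(\Delta)$, some $h\in\luc(\G)$
satisfies $\nu_\psi\bullet h=h_\psi$ for all $\psi$. By linearity the same
is true for families in $\BLip(\Delta)$. Composing $h$ with the radial
retraction onto the unit disc makes $\|h\|\le1$, and it preserves these
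equations because $\nu_\psi\bullet h$ is a pointwise limit of right
translates of $h$. This proves both parts under ($\dagger$).

Assume now that ($\dagger$) fails. In all the remaining cases $\G$ has
($\ddagger$), by Section~\ref{sec:ladders}. Let $\kappa$ be admissible, so
that $\kappa<\lambda$, and let $h_K\in\BLip(\Delta)$ and $\eps>0$. Suppose
that a family $(\nu_\psi)$ decodes some $\Delta'$ satisfying
\eqref{eq:dominate}. With the data of Definition~\ref{def:decode} for
$\Delta'$ and $\kappa$, put
\[
h(w):=\sum_{j\in J}\bigl(1-3\Theta(w,W_j)\bigr)^+\,h_{K_j}(wp_j^{-1}),
\]
where the distance to the empty set is infinite. The terms belong to
$\BLip(3\Theta+\Delta)$, and their supports are at mutual $\Theta$-distance
at least $1/3$. So $h\in\luc(\G)$ and $\|h\|\le1$. For $x\in\G$ and large
$t$ there is $j$ with
\[
h(xy_t)=h_{\psi\cap\kappa}(xy_tp_j^{-1}),\qquad
\Delta(xy_tp_j^{-1},x)=\Delta(xy_t,xp_j)\le\eps .
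\]
Passing to the limit gives
$\|\nu_\psi\bullet h-h_{\psi\cap\kappa}\|\le\eps$. Hence a family factorizes
$\Delta$ provided that, for every $\eps>0$, it decodes some $\Delta'$
satisfying \eqref{eq:dominate}.

If $\tau>\omega$, the family of Lemma~\ref{lem:general} decodes all
pseudometrics, and we are done. Let $\tau=\omega$. Case (A) follows from
Lemma~\ref{lem:abelian}, and case (B) from Lemmas~\ref{lem:unitary}
and~\ref{lem:general}. If $\G$ is metrizable, take a compatible metric
$\rho\in\rp$ and put $\sigma_n:=c(2^n\rho)$. A large multiple $\Delta'$ of
$\rho$ satisfies \eqref{eq:dominate}, so Lemma~\ref{lem:general} gives case
(C).

For (ii), fix a countable set of cardinals cofinal in $\lambda$, and apply
Lemma~\ref{lem:general} to each of the $2^{\aleph_0}$ sequences $(\sigma_n)$
in this set. Every $\Delta$ satisfies $c(2^n\Delta)\le\sigma_n$ for all $n$
for one of these sequences, and we may take $\Delta'=\Delta/\eps$.
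\end{proof}

\section{DTC-sets and the distance to $\zt$}

We first estimate the distance from a functional to $\UMeas$. For
$\Delta\in\rp$ define an upper semicontinuous function on $\Gl$ by
\[
w_\Delta:=\inf_{F\in\Pf(\G)}\bigl(1\wedge\Delta(\cdot,F)\bigr),
\]
where each function on the right is first extended continuously to $\Gl$.
We shall use the standard fact that a decreasing net of non-negative
continuous functions on a compact space converges to its infimum in
$L^1(m)$, for every finite positive Radon measure $m$.

\begin{lemma}\label{lem:distance}
For every topological group $\G$ and every $\mu\in\lu$,
\[
\dist(\mu,\UMeas)\le s:=\sup_{\Delta\in\rp}\int w_\Delta\,d|\mu| .
\]
\end{lemma}

\begin{proof}
The function $w_\Delta$ increases with $\Delta$, and
$w_{2\Delta}=1\wedge2w_\Delta$. Choose $\rho_n\in\rp$ with
$\rho_{n+1}\ge2\rho_n$ and $\int w_{\rho_n}\,d|\mu|\to s$. Then $w_{\rho_n}$
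increases to the indicator function of a Borel set $X$ with $|\mu|(X)=s$.
For every $\Delta$ we have $w_\Delta\vee w_{\rho_n}\le w_{\Delta+\rho_n}$,
and so $\int w_\Delta\vee1_X\,d|\mu|\le s$. Thus the restriction $\mu_0$ of
$\mu$ to the complement of $X$ satisfies
\[
\inf_{F\in\Pf(\G)}\int1\wedge\Delta(\cdot,F)\,d|\mu_0|
=\int w_\Delta\,d|\mu_0|=0 .
\]
For $f,f'\in\BLip^+(\Delta)$ and non-empty finite $F$ we have
\[
|f-f'|\le\max_F|f-f'|+2\bigl(1\wedge\Delta(\cdot,F)\bigr).
\]
It follows that $\mu_0\in\UMeas$. Since $\|\mu-\mu_0\|=s$, the lemma is
proved.
\end{proof}

Fix a universal subnet $(\psi_\gamma)_{\gamma\in\Gamma}$ of the identity net
on $\Psi$. Given a family $(\nu_\psi)_{\psi\in\Psi}$ in $\Gl$, put
\begin{equation}\label{eq:net}
\nu_\gamma:=\nu_{\psi_\gamma},\qquad\nu:=\lim_\gamma\nu_\gamma,\qquad
R\mu:=w^*\text{-}\lim_\gamma\mu\star\nu_\gamma-\mu\star\nu .
\end{equation}
The limits exist by compactness. The map $R$ is linear and has norm at most
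$2$. It vanishes on $\UMeas$, because $\UMeas\subseteq\zt$.

\begin{lemma}\label{lem:jump}
Let $\Delta,\Delta'\in\rp$, and suppose that $(\nu_\psi)$ factorizes
$2\Delta+\Delta'$. Then $\nu$ and all the $\nu_\psi$ lie in
$\Gl\setminus\G$, and
\[
\|R\mu\|\ge2\,\Bigl|\int fw_\Delta\,d\mu\Bigr|\qquad
(\mu\in\lu,\ f\in\BLip(\Delta')).
\]
\end{lemma}

\begin{proof}
Given $\psi$, take an admissible $\kappa$ with $\psi\subseteq\kappa$.
Factorize, with $\eps=1/3$, the constant functions $h_\psi=0$ and $h_K=1$
($K\ne\psi$). The resulting $h$ satisfies $\|\nu_\psi\bullet h\|\le1/3$ and
$\|h\|\ge2/3$, so $\nu_\psi\notin\G$. The constants $h_\emptyset=1$ and
$h_K=0$ ($K\neq\emptyset$) show in the same way that $\nu\notin\G$.

Let $\eps>0$ and $\kappa:=c(\Delta/\eps)$. Choose a map $a:\kappa\to\G$ such
that every point of $\G$ is within $\Delta$-distance $\eps$ of some
$a(\alpha)$. For $K\in\Pf(\kappa)$ put
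\[
u_K:=1\wedge\bigl(\Delta(\cdot,a[K])-\eps\bigr)^+,\qquad
h_K:=f\cdot(2u_K-1)\in\BLip(2\Delta+\Delta').
\]
The net $(u_K)$ decreases to $0$ at each point of $\G$, and its infimum $u$
on $\Gl$ satisfies $w_\Delta-\eps\le u\le w_\Delta$. Take $h$ with
$\|h\|\le1$ and $\|\nu_\psi\bullet h-h_{\psi\cap\kappa}\|\le\eps$ for all
$\psi$. Since $\nu_\gamma\bullet h\to\nu\bullet h$ pointwise on $\G$, we
have $\|\nu\bullet h+f\|\le\eps$. Therefore
\[
\bigl|\langle\mu\star\nu,h\rangle+\langle\mu,f\rangle\bigr|\le\eps\|\mu\| .
\]
Since $u_K\to u$ in $L^1(|\mu|)$, we also have
\[
\Bigl|\lim_\gamma\langle\mu\star\nu_\gamma,h\rangle
-2\int fu\,d\mu+\langle\mu,f\rangle\Bigr|\le\eps\|\mu\| .
\]
Hence $\langle R\mu,h\rangle$ differs from $2\int fw_\Delta\,d\mu$ by at
most $4\eps\|\mu\|$, and $\eps$ was arbitrary.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\G$ be a non-precompact topological group that is abelian, or is
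unitarily representable, or satisfies {\rm(C)} or {\rm(D)} of
Theorem~\ref{th:factorization}. Then there is a net
$(\nu_\gamma)_{\gamma\in\Gamma}$ in $\Gl\setminus\G$ such that:
\begin{itemize}
\item[{\rm({\bf 1}.)}] $(\nu_\gamma)$ converges to a point
$\nu\in\Gl\setminus\G$; and
\item[{\rm({\bf 2}.)}] for every $\mu\in\lu$ the net $(\mu\star\nu_\gamma)$
is $w^*$-convergent, and
\[
\Bigl\|\,w^*\text{-}\lim_\gamma\mu\star\nu_\gamma-\mu\star\nu\Bigr\|
=2\dist(\mu,\UMeas).
\]
\end{itemize}
In particular, $\mu\star\nu_\gamma\to\mu\star\nu$ in the $w^*$-topology if
and only if $\mu\in\UMeas$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:net} to the family of Theorem~\ref{th:factorization}(i).
Part (1) follows from Lemma~\ref{lem:jump}. The inequality
$\|R\mu\|\le2\dist(\mu,\UMeas)$ follows from the properties of $R$ noted
after \eqref{eq:net}.

Every $f\in\luc(\G)$ with $\|f\|\le1$ belongs to $\BLip(\Delta')$ for the
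pseudometric $\Delta'(x,y):=\sup_z|f(xz)-f(yz)|$, which is in $\rp$. Taking
the supremum over $f$ in Lemma~\ref{lem:jump} therefore gives
$\|R\mu\|\ge2\int w_\Delta\,d|\mu|$ for every $\Delta$. By
Lemma~\ref{lem:distance}, $\|R\mu\|\ge2\dist(\mu,\UMeas)$. The last
assertion holds because $\UMeas$ is norm closed.
\end{proof}

\begin{corollary}\label{cor:dtc}
Let $\G$ be a non-precompact topological group, and let $S$ be a
subsemigroup of $\lu$ that contains $\Gl\setminus\G$.
\begin{itemize}
\item[{\rm(i)}] If $\G$ and $\nu$ are as in Theorem~\ref{th:main}, then
\[
\Lambda(S)=\UMeas\cap S=\Cont(S,\{\nu\}).
\]
\item[{\rm(ii)}] If $\G$ has {\rm($\ddagger$)}, then
$\Lambda(S)=\UMeas\cap S$, and $S$ has a DTC-set in $\Gl\setminus\G$ of
cardinality at most $2^{\aleph_0}$.
\end{itemize}
\end{corollary}

\begin{proof}
For any $D\subseteq S$ we have
$\UMeas\cap S\subseteq\Lambda(S)\subseteq\Cont(S,D)$, so (i) follows from
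Theorem~\ref{th:main}. For (ii), take the families of
Theorem~\ref{th:factorization}(ii), discard any that factorize no
pseudometric, and let $D$ be the set of their limits \eqref{eq:net}. If
$\mu\notin\UMeas$, then by Lemma~\ref{lem:distance} there are $\Delta$,
$\Delta'$ and $f\in\BLip(\Delta')$ with $\int fw_\Delta\,d\mu\ne0$.
Lemma~\ref{lem:jump}, applied to a family that factorizes
$2\Delta+\Delta'$, shows that $\mu\notin\Cont(S,D)$.
\end{proof}

The class of unitarily representable groups contains all locally compact
groups and is closed under products and subgroups. It also contains every
group with a base at $e$ consisting of open subgroups, as one sees from the
permutation representations on the cosets. For all these groups, and for all
abelian groups, non-precompactness is thus the only hypothesis needed in
\cite[Theorem 3.2 and Corollary 3.3]{fnp}.

Two cases of the question in \cite{fnp} are left open. Our arguments do not
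apply to groups that have neither ($\dagger$) nor ($\ddagger$). For the
groups with ($\ddagger$) that are not covered by Theorem~\ref{th:main}, all
of which are non-abelian and non-metrizable with $\cf\BG=\aleph_0$, we do
not know whether the set in Corollary~\ref{cor:dtc}(ii) can always be
reduced to one point.

\begin{thebibliography}{9}

\bibitem{budak} T. Budak, N. I\c s\i k and J. Pym,
\emph{Minimal determinants of topological centres for some algebras
associated with locally compact groups},
Bull. Lond. Math. Soc. 43 (2011), 495--506.

\bibitem{dales} H. G. Dales, A. T.-M. Lau and D. Strauss,
\emph{Banach algebras on semigroups and on their compactifications},
Mem. Amer. Math. Soc. 205 (2010).

\bibitem{ferrineufang} S. Ferri and M. Neufang,
\emph{On the topological centre of the algebra $\mathrm{LUC}(G)^*$ for
general topological groups},
J. Funct. Anal. 244 (2007), 154--171.

\bibitem{fnp} S. Ferri, M. Neufang and J. Pachl,
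\emph{Minimal sets determining the topological centre of the algebra
$\mathrm{LUC}(G)^*$}, arXiv:1310.7931, version 2 (2014).

\bibitem{lau} A. T.-M. Lau,
\emph{Continuity of Arens multiplication on the dual space of bounded
uniformly continuous functions on locally compact groups and topological
semigroups},
Math. Proc. Cambridge Philos. Soc. 99 (1986), 273--283.

\bibitem{unified} M. Neufang,
\emph{A unified approach to the topological centre problem for certain
Banach algebras arising in abstract harmonic analysis},
Arch. Math. 82 (2004), 164--171.

\bibitem{ambitable} J. Pachl,
\emph{Ambitable topological groups},
Topology Appl. 156 (2009), 2200--2208. Numbering as in arXiv:0803.3405,
version 4.

\bibitem{another} J. Pachl,
\emph{Another ambitable group}, arXiv:2606.06000 (2026).

\bibitem{protasov} I. Protasov and S. Slobodianiuk,
\emph{Partitions of groups into large subsets}, arXiv:1408.5606 (2014).

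\end{thebibliography}
\end{document}
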